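\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stability of general kernel bundles on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
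We prove that the kernel of a general $b\times a$ matrix of forms of degree $d$ on $\PP^n$, where $n\geq 2$ and $a>b$, is slope stable if and only if $a^2+b^2-\binom{n+d}{n}ab\leq 1$. The ground field is algebraically closed of any characteristic. This settles the stability problem for general kernel bundles, and extends the results of Coand\u{a}, Costa, Macias Marques and Mir\'o-Roig for $b=1$ (\cite{Coa11}, \cite{CMM10}, \cite{MM11}) and of Coskun--Huizenga--Smith for $d=1$ (\cite{CHS22}). Combined with a theorem of Kac, it gives the Harder--Narasimhan filtration of the general kernel in all remaining cases.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq 2$, $d\geq 1$ and $a>b\geq 1$ be integers, and let $\varphi$ be a $b\times a$ matrix of forms of degree $d$ on the projective space $\PP^n$ over an algebraically closed field $\kk$. The {\it kernel sheaf} $K_\varphi$ is given by the exact sequence
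\begin{equation}\label{def}
0\to K_\varphi\to \OO_{\PP^n}^{\oplus a}\xrightarrow{\ \varphi\ }\OO_{\PP^n}(d)^{\oplus b}.
\end{equation}
For general $\varphi$, it is a reflexive sheaf of rank $a-b$ and degree $-db$. If moreover $a\geq b+n$, then $\varphi$ is surjective and $K_\varphi$ is called a {\it kernel bundle}. One obtains the syzygy bundles when $b=1$, and the duals of Steiner bundles when $d=1$. The problem we consider is to decide for which $(n,d,a,b)$ the general $K_\varphi$ is stable.

The case $b=1$ has a long history. Flenner proved in characteristic zero that the syzygy bundle of all forms of degree $d$ is semistable (\cite{Fle84}, Corollary 2.2). Brenner computed the maximal slope of a syzygy bundle defined by monomials (\cite{Bre08}, Theorem 6.3). Coand\u{a} deduced stability in high rank from Green's vanishing theorem, which bounds the rank of a subsheaf in terms of its determinant (\cite{Coa11}). Stable monomial syzygy bundles of every possible rank were constructed in \cite{CMM10}, \cite{Coa11} and \cite{MM11}, apart from the case of five quadrics on $\PP^2$.

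Much less is known for $b\geq 2$. Bohnhorst and Spindler treated the bundles of rank $n$ (\cite{BS92}). Set
$$N:=\binom{n+d}{n},\qquad q(a,b):=a^2+b^2-Nab.$$
Brambilla showed that a general kernel bundle is simple if and only if $q(a,b)\leq 1$ (\cite{Bra08}, Theorem 4.3), and obtained stability for exceptional Steiner bundles and in certain cases on $\PP^2$. After work of Huizenga (\cite{Hui13}), the case $d=1$ was completed by Coskun, Huizenga and Smith (\cite{CHS22}, Section 5). For arbitrary $d$, their result gives semistability when $a\geq b+n$ and $a/b<\frac12(n+1+\sqrt{n^2+2n-3})$.

More recently, Song recorded the problem in higher degree as open and studied it through extensions of monomial syzygy bundles (\cite{Son24}). The main theorem of that paper gives semistability for fixed $(a,b)$ and $d\gg0$, provided that $a/b$ does not exceed an explicit constant which is at most $(n+1)^2$. Both of these bounds on $a/b$ are independent of $d$, whereas the general kernel is simple for all $a/b<\frac12(N+\sqrt{N^2-4})$. Our main result gives the complete answer.

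\begin{theorem}
($=$ Theorem \ref{mainthm}) Let $n\geq 2$, $d\geq 1$ and $a>b\geq 1$. The kernel of a general map $\OO_{\PP^n}^{\oplus a}\to\OO_{\PP^n}(d)^{\oplus b}$ is stable if and only if $q(a,b)\leq 1$.
\end{theorem}

Define $u_0=0$, $u_1=1$ and $u_{j+1}=Nu_j-u_{j-1}$, so that $q(u_{j+1},u_j)=1$. Let $M_j$ be the general kernel with $(a,b)=(u_{j+1},u_j)$, where $M_0=\OO_{\PP^n}$. These are the duals of the Fibonacci bundles of \cite{Bra08} for the pair $(\OO_{\PP^n}(-d),\OO_{\PP^n})$. The theorem shows that all of them are stable, and this leads to our second result.

\begin{theorem}
($=$ Corollary \ref{maincor}) The general kernel $K_\varphi$ is semistable if and only if $q(a,b)\leq\gcd(a,b)^2$. Otherwise $K_\varphi\cong M_j^{\oplus s}\oplus M_{j+1}^{\oplus s'}$ with $j\geq0$ and $s,s'\geq 1$, and its Harder--Narasimhan filtration is $0\subset M_j^{\oplus s}\subset K_\varphi$.
\end{theorem}

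The proof has two parts. When $a/b\leq (n+1)d-\frac12$, we show that the restriction of $K_\varphi$ to an elliptic normal curve is a general bundle with its rank and determinant. For larger $a/b$, we start from two syzygy bundles of consecutive ranks and take successive nonsplit extensions, following the Euclidean algorithm. Extensions of syzygy bundles were already used in \cite{Son24}. It is also well known that a nonsplit extension of stable sheaves, with the smaller slope in the subsheaf, is stable if their (rank, degree) vectors have determinant $\pm1$ (see for instance \cite{Yos99}). In our situation the determinant is $\pm d$, so this fact does not apply. We replace stability by a stronger system of inequalities on subsheaves (Definition \ref{good}), which passes to nonsplit extensions without any loss. To start the induction, we show that the subsheaves of a general syzygy bundle satisfy the slope inequality with a definite margin (Proposition \ref{margin}).

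In Proposition \ref{moduli}, we show that for $n\geq 3$ the stable kernel bundles are smooth points of a unirational component of the moduli space, of dimension $1-q(a,b)$.

\vspace{5pt}

\noindent\textbf{Conventions.} The characteristic of $\kk$ is arbitrary. We write $\OO=\OO_{\PP^n}$, and $S_j$ for the space of forms of degree $j$ in $z_0,\dots,z_n$. Stability and semistability refer to the slope $\mu(F)=\deg(F)/\rank(F)$. A property holds for a general element of a variety if it holds on a dense open subset.

\section{Preliminaries on Kronecker modules and monomial syzygies}

This section collects the facts on matrices of forms and on sets of monomials that enter the proof.

\subsection{Kronecker modules} Let $W$ be a vector space of dimension $w\geq 3$.

\begin{definition}
A {\it Kronecker $W$-module} of {\it type} $(a,b)$ is a linear map $\varphi:A\to B\otimes W$ with $\dim A=a$ and $\dim B=b$.
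\end{definition}

For two modules $\varphi$ and $\varphi'$, the spaces $\Hom(\varphi,\varphi')$ and $\Ext^1(\varphi,\varphi')$ are the kernel and the cokernel of
$$\Hom(A,A')\oplus\Hom(B,B')\to\Hom(A,B'\otimes W),\qquad (g,g')\mapsto \varphi' g-g'\varphi.$$
In particular,
\begin{equation}\label{euler}
\dim\Hom(\varphi,\varphi')-\dim\Ext^1(\varphi,\varphi')=\langle (a,b),(a',b')\rangle:=aa'+bb'-wab'.
\end{equation}

\begin{theorem}\label{kac}
(\cite{Kac80}, Theorem 4; see \cite{CB96} for independence of the characteristic) Let $a>b\geq1$ and let $\varphi$ be a general Kronecker $W$-module of type $(a,b)$.
\begin{itemize}
\item[(1)] If $a^2+b^2-wab\leq 1$, then $\End(\varphi)=\kk$.
\item[(2)] If $a^2+b^2-wab\geq 1$, then $\varphi\cong E_j^{\oplus s}\oplus E_{j+1}^{\oplus s'}$ for some $j,s,s'\geq 0$. Here $E_j$ is the general module of type $(u_{j+1},u_j)$, where $u_0=0$, $u_1=1$ and $u_{j+1}=wu_j-u_{j-1}$.
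\end{itemize}
\end{theorem}

Unless otherwise stated, we take $W=S_d$ and view a module as a map $\varphi:A\otimes\OO\to B\otimes\OO(d)$. Its kernel $K_\varphi$ is saturated in $A\otimes\OO$, hence reflexive. We call $\varphi$ {\it admissible} if it is surjective outside a closed subset of codimension at least three. The maps that are not surjective at a given point have codimension $a-b+1$. Thus a general $\varphi$ is surjective in codimension one if $a>b$, and admissible if $a\geq b+2$. The next lemma is standard for surjective maps (compare \cite{Bra08}).

\begin{lemma}\label{hom}
Let $\varphi$ and $\varphi'$ be admissible.
\begin{itemize}
\item[(1)] Every map $K_\varphi\to\OO(j)$ extends to $A\otimes\OO$. A map $A\otimes\OO\to\OO(j)$ that vanishes on $K_\varphi$ factors through $\varphi$.
\item[(2)] The natural map $\Hom(\varphi,\varphi')\to\Hom(K_\varphi,K_{\varphi'})$ is bijective.
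\end{itemize}
\end{lemma}

\begin{proof}
On the open set $U$ where $\varphi$ is surjective, we have the exact sequence
$$0\to B^*\otimes\OO(j-d)\to A^*\otimes\OO(j)\to K_\varphi^*(j)\to 0.$$
By the hypothesis on the codimension, $H^i(U,\OO(e))=H^i(\PP^n,\OO(e))$ for $i\leq 1$ and all $e$. Taking sections over $U$ gives (1). By (1), a map $K_\varphi\to K_{\varphi'}\subset A'\otimes\OO$ extends uniquely to $g:A\to A'$, and $\varphi'g=g'\varphi$ for a unique $g':B\to B'$. This is (2).
\end{proof}

We detect subsheaves by sections of exterior powers. Set $R:=\Hom(A,B\otimes S_d)$. For $p\geq 1$ and $m\geq 0$, let
\begin{equation}\label{Z}
Z_{p,m}\subset R\times\PP(\wedge^pA\otimes S_m)
\end{equation}
be the closed subscheme of pairs $(\varphi,[s])$ such that $s$ satisfies the Pl\"ucker relations identically in the $z_i$, and its contraction with $\varphi$ is zero in $B\otimes\wedge^{p-1}A\otimes S_{m+d}$. Such an $s$ defines a rational map from $\PP^n$ to the Grassmannian $\mathrm{Gr}(p,A)$, and hence a saturated subsheaf of $K_\varphi$ of rank $p$ and degree $\geq -m$. Conversely, if $F\subseteq K_\varphi$ has rank $p$ and degree $\geq -m$, then the map $\det F\to\wedge^pA\otimes\OO$, multiplied by a form, gives such an $s$. As $Z_{p,m}\to R$ is proper, we obtain the following.

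\begin{lemma}\label{closed}
The set of $\varphi\in R$ such that $K_\varphi$ has a subsheaf of rank $p$ and degree $\geq -m$ is closed. In particular, if one $K_\varphi$ of rank $a-b$ and degree $-db$ is stable (resp. semistable), then so is the general one.
\end{lemma}

We define the {\it class} of a sheaf $F$ on $\PP^n$ by
$$v(F):=\left(\rank(F),-\frac{\deg(F)}{d}\right)\in\mathbb{Q}^2.$$
Thus $v(K_\varphi)=(a-b,b)$ for admissible $\varphi$. When $n=2$, the class $\varepsilon:=(2,1/d)$ of $\Omega_{\PP^2}(1)$ needs separate treatment. For $n\geq 3$, all clauses below that involve $\varepsilon$ are to be omitted.

Let $\varphi_1$ and $\varphi_2$ be admissible, with kernels $K_1$ and $K_2$. An {\it extension of $\varphi_2$ by $\varphi_1$} is a module
$$\varphi=\begin{pmatrix}\varphi_1&\psi\\0&\varphi_2\end{pmatrix}:A_1\oplus A_2\to (B_1\oplus B_2)\otimes S_d.$$
It is admissible, and it is nonsplit exactly when $\psi$ is nonzero in $\Ext^1(\varphi_2,\varphi_1)$. There is an exact sequence $0\to K_1\to K_\varphi\to K_2$, whose last map is surjective wherever $\varphi_1$ is. For $F\subseteq K_\varphi$, we write $F_1:=F\cap K_1$ and denote by $F_2$ the image of $F$ in $K_2$. Then $v(F)=v(F_1)+v(F_2)$.

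\begin{lemma}\label{nonsplit}
Assume that the extension $\varphi$ is nonsplit and that $H^0(K_1)=0$. Let $F\subseteq K_\varphi$ be a subsheaf with $v(F_2)=v(K_2)$. Then $F_1\neq 0$, and $v(F_1)\neq\varepsilon$ when $n=2$.
\end{lemma}

\begin{proof}
Suppose the contrary. Let $F'\subseteq K_1$ be the saturation of $F_1$, and set $A:=A_1\oplus A_2$ and $Q:=(A\otimes\OO)/F'$. We claim that $Q$ is a direct sum of line bundles and that $A\to H^0(Q)$ is bijective.

This is clear if $F_1=0$, so assume $n=2$ and $v(F_1)=\varepsilon$. A saturated subsheaf of $A_1\otimes\OO$ of degree zero is trivial. Since $H^0(F')=0$, it follows that $\deg(F')=-1$. The Pl\"ucker coordinates of $F'$ are therefore linear forms, and they parametrize a linear subspace of $\mathrm{Gr}(2,A_1)$. The planes in such a subspace either contain a common nonzero vector, or lie in a common three-dimensional space $V\subseteq A_1$. The first alternative would give a section of $F'$. In the second, $\wedge^2V\cong V^*$ shows that $F'$ is the kernel of a map $V\otimes\OO\to\OO(1)$. Its three linear forms are independent because $H^0(F')=0$. Hence $Q\cong\OO(1)\oplus\big((A/V)\otimes\OO\big)$, and the claim follows.

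The map $F\to Q$ factors through $F_2$, which agrees with $K_2$ outside codimension two. It therefore induces a map $K_2\to Q$. By Lemma \ref{hom} (1), this extends to $A_2\otimes\OO\to Q$, and by the claim it lifts to a linear map $\sigma:A_2\to A$. At the generic point, $\sigma$ sends $K_2$ into $F+F'\subseteq K_\varphi$ and is a section of $K_\varphi\to K_2$. Since $K_\varphi$ is saturated, $\sigma$ restricts to a section $K_2\to K_\varphi$ everywhere. By Lemma \ref{hom} (2), the extension $\varphi$ splits, a contradiction.
\end{proof}

\subsection{Monomial syzygies} Let $\cM$ be a set of monomials of degree $d$, and let $K_\cM$ be the kernel of the map $\OO^{\cM}\to\OO(d)$ that they define. The {\it width} of a nonempty subset $J\subseteq\cM$ is $\omega(J):=d-\deg\gcd(J)$. It is positive if $|J|\geq2$. For $0\leq m\leq d$, set
$$P_\cM(m):=\max\{|J| : J\subseteq\cM,\ \omega(J)\leq m\}.$$
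This is the largest number of elements of $\cM$ that are divisible by one monomial of degree $d-m$. We need a version of Brenner's formula (\cite{Bre08}, Theorem 6.3; see \cite{Coa11} for an elementary proof) that records rank and degree separately.

\begin{lemma}\label{circuits}
Suppose that $K_\cM$ has a subsheaf of rank $p\geq 1$ and degree $\geq -m$. Then there are subsets $J_1,\dots,J_k\subseteq\cM$, each with at least two elements, such that $p=\sum_i(|J_i|-1)$ and $\sum_i\omega(J_i)\leq m$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\kk^\cM$ be the hyperplane $\sum_f c_f=0$. For a subspace $E\subseteq\Sigma$, let $F(E)\subseteq K_\cM$ be the saturated subsheaf whose generic fibre is spanned by the vectors $(c_f/f)_{f\in\cM}$ with $c\in E$.

Let the diagonal torus act on the basis vector $e_f$ of $\kk^\cM$ with the weight of $f$. It preserves the fibre of $Z_{p,m}$ over our map. This fibre is projective and nonempty, so it has a fixed point $[s]$. Being a weight vector, $s$ has the form $\sum_I c_I\,(h/\prod_{f\in I}f)\,e_I$ with $h$ a monomial and $c_I\in\kk$. Evaluating at $(1,\dots,1)$ shows that the $c_I$ are the Pl\"ucker coordinates of a subspace $E\subseteq\Sigma$. The subsheaf defined by $s$ is $F(E)$. It is thus enough to prove the assertion for $F(E)$ with $m=-\deg F(E)$, and we use induction on $\dim E$, taking no subsets when $E=0$.

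The coordinate functions that are nonzero on $E$ have sum zero on $E$. Choose a minimal linearly dependent set $J$ among them. Then $|J|\geq2$, and the projection of $E$ to $\kk^J$ is a hyperplane $\sum_{f\in J}\lambda_fc_f=0$ with all $\lambda_f\neq0$. Let $E'$ be the kernel of this projection. The projection $F(E)\to\OO^J$ has kernel $F(E')$. Its image is a subsheaf of full rank in the kernel of $(\lambda_ff)_{f\in J}:\OO^J\to\OO(d)$, which has rank $|J|-1$ and degree $-\omega(J)$. Hence $\dim E=\dim E'+|J|-1$ and $\deg F(E)\leq\deg F(E')-\omega(J)$, which completes the induction.
\end{proof}

\begin{theorem}\label{mm}
(\cite{MM11}; also \cite{CMM10} for $n=2$ and \cite{Coa11}, Theorem 4 for $n\geq3$) Let $n\geq 2$, $e\geq 1$ and $n+1\leq c\leq\binom{n+e}{n}$. There are $c$ monomials of degree $e$, without common zeros on $\PP^n$, whose syzygy bundle is semistable.
\end{theorem}

In such a family, $k\geq2$ monomials of width at most $j$ define a subsheaf of rank $k-1$ and degree $\geq -j$, so $k-1\leq(c-1)j/e$. For $c\leq n$, the same inequality holds for powers of distinct variables. Thus, for every $e\geq 0$ and $1\leq c\leq\binom{n+e}{n}$, there is a set $\cN$ of $c$ monomials of degree $e$ with
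\begin{equation}\label{weak}
P_\cN(j)\leq 1+\gamma j\quad\text{for }0\leq j\leq e,
\end{equation}
where $\gamma:=(c-1)/e$ if $e>0$ and $\gamma:=0$ if $e=0$. We use only this combinatorial statement, which does not depend on the field.

We also use the set of $(n+1)d$ monomials
$$\cP:=\{z_i^jz_{i+1}^{d-j} : i\in\mathbb{Z}/(n+1),\ 1\leq j\leq d\}.$$
Let $u$ be a monomial of degree $d-m\geq 1$. It divides $2m+1$ elements of $\cP$ if it involves one variable, at most $m+1$ if it involves two, and none otherwise. In particular,
\begin{equation}\label{polygon}
P_\cP(m)\leq 2m+1\quad\text{for }m\leq d-1.
\end{equation}
The next proposition removes the constant term from \eqref{weak} when there are enough monomials.

\begin{proposition}\label{monomials}
Let $n\geq2$, $d\geq 2$ and $3d+1\leq a\leq N$. There is a set $\cM$ of $a$ monomials of degree $d$ such that $P_\cM(m)\leq (a-1)m/d$ for $1\leq m\leq d-1$.
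\end{proposition}

\begin{proof}
If $a\leq(n+1)d$, any $a$ elements of $\cP$ will do, since $2m+1\leq 3m\leq(a-1)m/d$. Assume $a>(n+1)d$. The inequality for $m=1$ is then automatic, as $P_\cM(1)\leq n+1$. So we may assume $d\geq 3$, and we only need to consider monomials $u$ of degree $d-m$ with $2\leq m\leq d-1$.

\smallskip
\noindent\underline{Case 1: $n=2$.} Set $c:=a-3d$, so that $1\leq c\leq\binom{d-1}{2}$. Choose $\cN$ of degree $d-3$ as in \eqref{weak}, and set $\cM:=\cP\sqcup z_0z_1z_2\,\cN$. We have $0\leq\gamma\leq d/2$ and $a-1=3d+\gamma(d-3)$.

Suppose that $u$ involves $k$ variables. It divides $\pi_k$ elements of $\cP$, where $\pi_1=2m+1$, $\pi_2=m+1$ and $\pi_3=0$. It divides at most $P_\cN(m+k-3)\leq 1+\gamma(m+k-3)$ other elements of $\cM$. It therefore suffices to show that
$$\pi_k+1+\gamma\left(k-3+\frac{3m}{d}\right)\leq 3m.$$
By linearity, we may check this for $\gamma=0$ and $\gamma=d/2$. For $\gamma=0$, it follows from $m\geq2$. For $\gamma=d/2$ and $k=1,2,3$, it reads $m+4\leq 2d$, $4\leq m+d$ and $2\leq 3m$ respectively. All three hold since $2\leq m\leq d-1$.

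\smallskip
\noindent\underline{Case 2: $n\geq 3$.} Let $N'_j:=\binom{n-1+j}{n-1}$. By induction on $n$, we may assume that $c:=a-N'_d\geq1$. Choose a set $\cN$ of $c$ monomials of degree $d-1$ as in \eqref{weak}. Let $\cM$ consist of $z_n\cN$ and of all monomials of degree $d$ in $z_0,\dots,z_{n-1}$. We must show that $u$ divides at most $(N'_d+c-1)m/d$ elements of $\cM$.

If $z_n$ divides $u$, this number is at most $1+(c-1)m/(d-1)$. The required inequality is then
$$\frac dm+\frac{c-1}{d-1}\leq N'_d.$$
Each summand is at most $N'_d/2$, because $m\geq 2$, $d\leq N'_d$, $c\leq\binom{n+d-1}{n}=dN'_d/n$ and $n,d\geq3$.

If $z_n$ does not divide $u$, the number is at most $N'_m+1+(c-1)(m-1)/(d-1)$. Since $(m-1)/(d-1)\leq m/d$, it is enough to have $mN'_d/d-N'_m\geq1$. Write $N'_j=\prod_{i=1}^{n-1}(1+j/i)=1+\beta_1j+\beta_2j^2+\cdots$. The coefficients are nonnegative, with $\beta_2=\frac12$ for $n=3$ and $\beta_2\geq1$ for $n\geq4$. Hence
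$$\frac md N'_d-N'_m\geq\frac md-1+\beta_2\,m(d-m).$$
The right side is at least $1$ unless $(n,d,m)=(3,3,2)$. In that case $N'_d=10$ and $a\geq 13$, so $c\geq3$, and we have directly $7+(c-1)/2\leq 2(9+c)/3$.
\end{proof}

\section{Kernel bundles on projective spaces}

We first treat the small ratios $a/b$ by restriction to a curve. We then prove the main theorem, and finally describe the corresponding components of the moduli spaces.

\subsection{Restriction to elliptic curves} Set $\ell:=(n+1)d$. We use the following part of Atiyah's classification (\cite{Ati57}; see also \cite{Pol03}, Chapter 14): on an elliptic curve, every line bundle of degree prime to $r$ is the determinant of a stable bundle of rank $r$.

\begin{proposition}\label{elliptic}
If $a>b\geq1$ and $a^2+b^2-\ell ab\leq1$, then $K_\varphi$ is stable for a general $\varphi$ of type $(a,b)$.
\end{proposition}

\begin{proof}
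Let $C\subset\PP^n$ be an elliptic normal curve of degree $n+1$, and set $L:=\OO_C(d)$ and $r:=a-b$. Then $h^0(L)=\ell$ and $S_d\to H^0(L)$ is surjective. Let $\mathcal U\subset\Hom(A,B\otimes H^0(L))$ be the open set of Kronecker $H^0(L)$-modules $\phi$ such that $\End(\phi)=\kk$ and $A\otimes\OO_C\to B\otimes L$ is surjective. It is nonempty by Theorem \ref{kac} (1) and because $a>b$.

Let $\mathcal B$ be the stack of rank $r$ bundles on $C$ with determinant $L^{-b}$, defined as a fibre of the determinant map to the Picard scheme. It is smooth, and its tangent space at $E$ is the kernel of $\tr:\Ext^1(E,E)\to H^1(\OO_C)$. It is irreducible, since after a large twist any two such bundles are extensions of the same line bundle by $\OO_C^{\oplus(r-1)}$.

We claim that the morphism $\mathcal U\to\mathcal B$, $\phi\mapsto\ker\phi$, is smooth. Let $\iota:E\to A\otimes\OO_C$ be the kernel of $\phi$, and let $\eta\in\Ext^1(B\otimes L,E)$ be the class of the resulting short exact sequence. Up to sign, the differential sends $\psi$ to $\eta\psi\iota\in\Ext^1(E,E)$. Under Serre duality, $\theta\in\End(E)$ annihilates its image if and only if $\tr(\theta\eta\psi\iota)=\tr(\iota\theta\eta\psi)$ vanishes for all $\psi$. This means that $\iota\theta\eta=0$ in $\Ext^1(B\otimes L,A\otimes\OO_C)$, that is, $\iota\theta$ extends to an endomorphism of $A\otimes\OO_C$. In that case $\theta$ comes from an endomorphism of $\phi$, so it is a scalar. The image of the differential is therefore the kernel of the trace, which proves the claim.

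Let $\mathcal B^\circ\subseteq\mathcal B$ consist of the semistable bundles having no subsheaf of smaller positive rank and of the same slope whose determinant is a power of $\OO_C(1)$. It is open, by properness of relative Quot schemes. To see that it is nonempty, let $h:=\gcd(r,\ell b)$, and consider $E=G_1\oplus\dots\oplus G_h$ with $G_i$ stable of rank $r/h$ and degree $-\ell b/h$. A subsheaf of $E$ of the same slope is isomorphic to a partial sum. The determinants of the $G_i$ are arbitrary, subject to having product $L^{-b}$. For a general choice, no nonempty proper partial product is a power of $\OO_C(1)$, and then $E\in\mathcal B^\circ$. It follows that the preimage $\mathcal U^\circ\subseteq\mathcal U$ of $\mathcal B^\circ$ is open and nonempty.

A general $\varphi$ on $\PP^n$ is surjective in codimension one and satisfies $\varphi|_C\in\mathcal U^\circ$. Suppose that $F\subset K_\varphi$ is saturated, with $0<\rank(F)<r$ and $\mu(F)\geq\mu(K_\varphi)$. The torsion-free sheaf $(A\otimes\OO)/F$ is locally free outside a set of codimension at least two. For general $g\in\mathrm{GL}_{n+1}$, the curve $gC$ avoids this set and $(g^*\varphi)|_C\in\mathcal U^\circ$. Then $(g^*F)|_C$ is a subbundle of the kernel of $(g^*\varphi)|_C$. It has smaller rank and at least the same slope, and its determinant is a power of $\OO_C(1)$. This contradicts the definition of $\mathcal B^\circ$.
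\end{proof}

\subsection{Stability of kernel bundles} We have $\ell=N$ when $d=1$ and when $(n,d)=(2,2)$. Until the statement of Theorem \ref{mainthm}, we exclude these cases. Thus $d\geq2$, and $d\geq 3$ if $n=2$.

We call a subsheaf $F$ of a kernel sheaf $K$ {\it ordinary} if $F\neq0$, $v(F)\neq v(K)$ and, when $n=2$, $v(F)\neq\varepsilon$. Note that an ordinary subsheaf may have the same rank as $K$.

\begin{proposition}\label{margin}
Let $\varphi$ be general of type $(a,1)$, let $F\subset K_\varphi$ be ordinary of class $(p,t)$, and set $\delta:=(a-1)t-p$.
\begin{itemize}
\item[(1)] If $3d+1\leq a\leq N$, or if $n=2$ and $a=3d$, then $\delta\geq\max\{1,t\}$.
\item[(2)] If $n=2$ and $a=3d-1$, then $\delta\geq0$, $\delta+t\geq1$ and $2\delta+t\geq2$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $r:=a-1$ and $m:=dt=-\deg(F)$. In all cases $r-1\geq d$. If $m=d$, then $p\leq r-1$, so $\delta\geq1=t$. If $m>d$, then $(r-1)t\geq(r-1)(1+1/d)\geq r\geq p$, so $\delta\geq t\geq 1$. Both assertions thus hold for $m\geq d$. There remain finitely many pairs $(p,m)$ with $m<d$. By Lemma \ref{closed}, we may exclude such a pair by showing that one $K_\cM$ with $|\cM|=a$ has no subsheaf of rank $p$ and degree $\geq -m$.

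If $a\geq3d+1$, take $\cM$ as in Proposition \ref{monomials}. Lemma \ref{circuits} gives
$$p\leq\sum_{i=1}^k\left(\frac{r\,\omega(J_i)}{d}-1\right)\leq rt-1,$$
and so $\delta\geq1>t$.

If $n=2$ and $a\in\{3d-1,3d\}$, take $\cM\subseteq\cP$. Lemma \ref{circuits} and \eqref{polygon} give $p\leq2m$. If $m=1$, then $p=1$ because $v(F)\neq\varepsilon$, and $\delta\geq2-2/d\geq1$. Assume $m\geq2$, and recall that $t\leq m/3$. For $a=3d$, we get $\delta\geq m-t\geq1$. For $a=3d-1$, we get $\delta\geq m-2t\geq0$, $\delta+t\geq m-t\geq1$ and $2\delta+t\geq2m-3t\geq2$.
\end{proof}

Consider now admissible modules $\varphi_1,\varphi_2$ of types $\alpha_i=(a_i,b_i)$, with
\begin{equation}\label{farey}
a_i>b_i\geq1,\qquad a_2b_1-a_1b_2=1.
\end{equation}
The classes $v_i=(r_i,b_i)$ of their kernels $K_i$, where $r_i=a_i-b_i$, form a basis of $\mathbb Z^2$. The coordinates of a class $(p,t)=xv_1+yv_2$ are
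\begin{equation}\label{coords}
x=r_2t-b_2p,\qquad y=b_1p-r_1t.
\end{equation}

\begin{definition}\label{good}
A pair $(\varphi_1,\varphi_2)$ of admissible modules satisfying \eqref{farey} is {\it good} if the following hold.
\begin{itemize}
\item[(G0)] When $n=2$, the class $\varepsilon$ has $x\geq\frac12$ and $y<0$.
\item[(G1)] The class of every ordinary subsheaf of $K_1$ has $x\geq1$ and $y\leq-1$.
\item[(G2)] The class of every ordinary subsheaf of $K_2$ has $x\geq1$ and $y\leq0$.
\end{itemize}
It is {\it almost good} if it satisfies (G0), (G2) and the following consequence of (G1).
\begin{itemize}
\item[(G1$'$)] The class of every ordinary subsheaf of $K_1$ has $x\geq1$, $y\leq0$ and $x-y\geq2$.
\end{itemize}
\end{definition}

By \eqref{coords}, a sheaf of positive rank has slope less than $\mu(K_1)$ exactly when $y<0$, and less than $\mu(K_2)$ exactly when $x>0$. Therefore both kernels of a good pair are stable. The following lemma is the inductive step.

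\begin{lemma}\label{step}
Let $\varphi$ be a nonsplit extension of $\varphi_2$ by $\varphi_1$.
\begin{itemize}
\item[(1)] If $(\varphi_1,\varphi_2)$ is almost good, then $(\varphi,\varphi_2)$ is good.
\item[(2)] If $(\varphi_1,\varphi_2)$ is good, then $(\varphi_1,\varphi)$ is good as well.
\end{itemize}
\end{lemma}

\begin{proof}
The class $(1,0)$ of $\OO$ has $x<0$, so (G1$'$) gives $H^0(K_1)=0$. Let $F\subset K_\varphi$ be ordinary, with $v(F)=xv_1+yv_2$. We claim that
\begin{equation}\label{claim}
x\geq1,\qquad x-y\geq1,\qquad\text{and, if (G1) holds,}\quad y\leq0.
\end{equation}

\noindent\underline{Case 1: $v(F_2)\neq v_2$.} Each of $v(F_1)$ and $v(F_2)$ is zero, or is $\varepsilon$, or has first coordinate $\geq1$ and second coordinate $\leq0$. The last alternative includes the class $v_1$. Since $F$ is ordinary, either the last alternative occurs or both classes equal $\varepsilon$. By (G0), we get $x\geq1$ and $y\leq0$, and \eqref{claim} follows.

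\smallskip
\noindent\underline{Case 2: $v(F_2)=v_2$.} Here $v(F_1)\neq v_1$, because $F$ is ordinary. By Lemma \ref{nonsplit}, $F_1$ is then ordinary in $K_1$. Its coordinates are $(x,y-1)$, so \eqref{claim} follows from (G1$'$) and (G1).

\smallskip
Both new pairs satisfy \eqref{farey}, and $v(K_\varphi)=v_1+v_2$. A class with coordinates $(x,y)$ has coordinates $(x,y-x)$ for the pair $(\varphi,\varphi_2)$, and $(x-y,y)$ for the pair $(\varphi_1,\varphi)$. Both substitutions preserve (G0). For $(\varphi,\varphi_2)$, condition (G1) follows from \eqref{claim}, and (G2) from the old (G2). For $(\varphi_1,\varphi)$, condition (G2) follows from \eqref{claim}, and (G1) from the old (G1).
\end{proof}

The required extensions exist throughout the range $q\leq1$.

\begin{lemma}\label{ext}
Assume \eqref{farey}, and that $q(k_1\alpha_1+k_2\alpha_2)\leq1$ for some integers $k_1,k_2\geq1$. Then $\Ext^1(\varphi_2,\varphi_1)\neq0$.
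\end{lemma}

\begin{proof}
Set $c:=\langle\alpha_2,\alpha_1\rangle$ and $q_i:=q(\alpha_i)$. By \eqref{euler}, it suffices to show $c<0$. Suppose $c\geq0$. We have $\langle\alpha_1,\alpha_2\rangle=c+N$. The form $\langle\ ,\ \rangle$ has determinant one in any basis of $\mathbb Z^2$, so $q_1q_2=1+c(c+N)>0$. If $q_1,q_2>0$, then
$$q(k_1\alpha_1+k_2\alpha_2)=k_1^2q_1+k_2^2q_2+k_1k_2(2c+N)>1,$$
contrary to the hypothesis. If $q_1,q_2<0$, then
$$\frac{2c+N}{b_1b_2}=\frac{q_1}{b_1^2}+\frac{q_2}{b_2^2}-\left(\frac{a_1}{b_1}-\frac{a_2}{b_2}\right)^2<0,$$
contrary to $c\geq0$.
\end{proof}

\begin{lemma}\label{start}
For every $\rho$ with $\ell-\frac12\leq\rho\leq N$, there is a good pair with $a_1/b_1\leq\rho\leq a_2/b_2$.
\end{lemma}

\begin{proof}
Let $\varphi_1$ and $\varphi_2$ be general of types $(a,1)$ and $(a+1,1)$, where $3d-1\leq a\leq N-1$. Then \eqref{coords} reads $x=at-p$ and $y=p-(a-1)t$. When $n=2$, the class $\varepsilon$ has $x\geq1-1/d$ and $y\leq-1+2/d$, so (G0) holds. With $\delta$ as in Proposition \ref{margin} for the kernel in question, a subsheaf of $K_1$ has $(x,y)=(\delta+t,-\delta)$, and a subsheaf of $K_2$ has $(x,y)=(\delta,t-\delta)$. By part (1) of that proposition, the pair is good if $a\geq3d+1$, and also if $n=2$ and $a=3d$.

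For $n\geq3$ this suffices, since $\ell-\frac12\geq 4d-\frac12\geq3d+1$. For $n=2$, it remains to cover the interval $[3d-\frac12,3d]$. The pair with $a=3d-1$ is almost good by Proposition \ref{margin}. Since $N\geq 3d$, we have $q(6d-1,2)\leq 5-6d<0$, so Lemma \ref{ext} provides a nonsplit extension. Lemma \ref{step} (1) now gives a good pair of types $(6d-1,2)$ and $(3d,1)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{mainthm}
Let $n\geq 2$, $d\geq 1$ and $a>b\geq 1$. The kernel of a general map $\OO_{\PP^n}^{\oplus a}\to\OO_{\PP^n}(d)^{\oplus b}$ is stable if and only if $q(a,b)\leq 1$.
\end{theorem}

\begin{proof}
Suppose first that $q(a,b)\geq2$. Since $q(b+1,b)=1-(N-2)b(b+1)<0$, we have $a\geq b+2$, and a general $\varphi$ is admissible. By Lemma \ref{hom} (2) and \eqref{euler}, $\dim\End(K_\varphi)\geq2$. So $K_\varphi$ is not stable.

Assume now that $q(a,b)\leq1$. Proposition \ref{elliptic} applies if $\ell=N$. It also applies if $a/b\leq\ell-\frac12$, because $\rho^2-\ell\rho+1$ is negative on $[1,\ell-\frac12]$. We may thus assume that $d\geq2$, that $d\geq3$ if $n=2$, and that $a/b>\ell-\frac12$. Note that $a/b\leq N$, since $q(a,b)=a(a-Nb)+b^2$.

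\smallskip
\noindent\underline{Case 1: $\gcd(a,b)=1$.} By Lemma \ref{start}, there is a good pair $(\varphi_1,\varphi_2)$ with $(a,b)=k_1\alpha_1+k_2\alpha_2$ for some integers $k_1,k_2\geq0$. Choose one with $k_1+k_2$ minimal. Suppose that $k_1,k_2\geq1$. By Lemma \ref{ext}, there is a nonsplit extension $\varphi$ of $\varphi_2$ by $\varphi_1$, and by Lemma \ref{step} both $(\varphi_1,\varphi)$ and $(\varphi,\varphi_2)$ are good. As
$$(a,b)=(k_1-k_2)\alpha_1+k_2(\alpha_1+\alpha_2)=k_1(\alpha_1+\alpha_2)+(k_2-k_1)\alpha_2,$$
one of these pairs contradicts minimality. Hence $k_1k_2=0$, and $(a,b)$ equals $\alpha_1$ or $\alpha_2$. The kernels of a good pair are stable, so Lemma \ref{closed} gives the result.

\smallskip
\noindent\underline{Case 2: $(a,b)=k\alpha$ with $\alpha=(a_0,b_0)$ primitive and $k\geq2$.} We use induction on $k$. We have $q(\alpha)\leq0$, and in fact $q(\alpha)<0$ because $N^2-4$ is not a square. Also $a_0\geq b_0+2$, since $a_0/b_0>2$. Choose admissible modules $\varphi_1$ and $\varphi_2$ of types $(k-1)\alpha$ and $\alpha$, with stable kernels $K_1$ and $K_2$. We may assume that they are not isomorphic: for $k=2$, an isomorphism class has dimension at most $a_0^2+b_0^2<Na_0b_0$. By Lemma \ref{hom} (2), $K_1$ and $K_2$ are then nonisomorphic stable reflexive sheaves of the same negative slope. So $\Hom(K_1,K_2)=0$ and $H^0(K_1)=0$. By \eqref{euler}, both $\Ext^1(\varphi_2,\varphi_1)$ and $\Ext^1(\varphi_1,\varphi_2)$ are nonzero.

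Let $\varphi$ be a nonsplit extension of $\varphi_2$ by $\varphi_1$. If $F\subset K_\varphi$ has $0<\rank(F)<a-b$ and $\mu(F)\geq\mu(K_\varphi)$, then each $F_i$ is zero or has class $v(K_i)$. By Lemma \ref{nonsplit}, $F_2=0$ and the saturation of $F$ is $K_1$.

Suppose that the general kernel of type $(a,b)$ is not stable. Then $Z_{p,m}\to R$ is surjective for some $0<p<a-b$ and $m\leq pdb/(a-b)$. By the previous paragraph, $p=\rank(K_1)$, $m=-\deg(K_1)$, and the fibre over $\varphi$ has the single point $\zeta=(\varphi,[s])$ defined by $K_1$. An irreducible component that surjects onto $R$ must pass through $\zeta$. Hence the tangent space $T$ of $Z_{p,m}$ at $\zeta$ has dimension at least $\dim R$.

Let $U$ be the open set where $\varphi_1$ and $\varphi_2$ are surjective. A vector $(\psi,\dot s)\in T$ defines a first order deformation of the subbundle $K_1|_U\subset A\otimes\OO_U$ inside the kernel of the deformed map. Equivalently, it defines a homomorphism
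$$h:K_1|_U\to\big((A\otimes\OO)/K_1\big)|_U\quad\text{with}\quad\varphi h+\psi|_{K_1}=0.$$
If $\psi=0$, then $h$ takes values in $K_2|_U$, so $h=0$. In that case $\dot s$ is the product of $s$ and a regular function on $U$, which is constant, and so the tangent vector is zero. Thus $T\to R$ is injective, and therefore bijective.

Take any $\psi\in\Hom(A_1,B_2\otimes S_d)\subset R$, and compose the corresponding $h$ with the projection to $A_2\otimes\OO_U$. By Lemma \ref{hom} (1), the result extends to $g:A_1\to A_2$. The map $\varphi_2g+\psi$ vanishes on $K_1$, so it equals $g'\varphi_1$ for some $g':B_1\to B_2$. This shows that $\Ext^1(\varphi_1,\varphi_2)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{maincor}
Let $n\geq 2$, $d\geq 1$ and $a>b\geq 1$. The general kernel $K_\varphi$ is semistable if and only if $q(a,b)\leq\gcd(a,b)^2$. Otherwise $K_\varphi\cong M_j^{\oplus s}\oplus M_{j+1}^{\oplus s'}$ with $j\geq0$ and $s,s'\geq 1$, and its Harder--Narasimhan filtration is $0\subset M_j^{\oplus s}\subset K_\varphi$.
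\end{corollary}

\begin{proof}
Set $k:=\gcd(a,b)$. If $q(a,b)\leq k^2$, the general kernel of type $(a/k,b/k)$ is stable by Theorem \ref{mainthm}. A direct sum of $k$ copies of it is semistable, and Lemma \ref{closed} applies.

If $q(a,b)>k^2$, then Theorem \ref{kac} (2) gives $K_\varphi\cong M_j^{\oplus s}\oplus M_{j+1}^{\oplus s'}$. Since $q(u_{i+1},u_i)=1$ for all $i$, both $s$ and $s'$ are positive. The sheaf $M_0=\OO$ is stable, and so are the other $M_i$ by Theorem \ref{mainthm}. Finally, $\mu(M_i)=-du_i/(u_{i+1}-u_i)$ is strictly decreasing in $i$, because $u_{i+1}^2-u_iu_{i+2}=1$.
\end{proof}

\subsection{Moduli points of kernel bundles} If $a\geq b+n$ and $q(a,b)\leq1$, Theorem \ref{mainthm} shows that the general kernel bundle defines a point of the moduli space of stable sheaves on $\PP^n$. The tangent space at that point is $\Ext^1(K_\varphi,K_\varphi)$ (\cite{HL97}, Corollary 4.5.2). The usual deformation computation then identifies the component.

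\begin{proposition}\label{moduli}
Let $n\geq3$, $b\geq 1$, $a\geq b+n$ and $q(a,b)\leq1$. The stable kernel bundles of type $(a,b)$ form a nonempty smooth open subset of the moduli space. Its closure is a unirational irreducible component of dimension $Nab-a^2-b^2+1$.
\end{proposition}

\begin{proof}
Let $R^\circ\subset R$ be the open set of surjective maps with stable kernel. It is nonempty by Theorem \ref{mainthm}. Let $\varphi\in R^\circ$ and $K:=K_\varphi$. Up to sign, the differential of the classifying morphism at $\varphi$ is the composition
$$\Hom(A,B\otimes S_d)\to\Hom(K,B\otimes\OO(d))\to\Ext^1(K,K).$$
The first map is surjective by Lemma \ref{hom} (1). The cokernel of the second embeds in $A\otimes H^1(K^*)$, which is zero since $H^1(\OO)=H^2(\OO(-d))=0$. As $R^\circ$ is smooth and the differential is surjective, both the moduli space and the classifying morphism are smooth at the points in question. The image of $R^\circ$ is therefore open, irreducible and unirational.

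An element $\psi$ lies in the kernel of the differential if and only if $\psi|_K$ lifts to $A\otimes\OO$. By Lemma \ref{hom} (1), this means that $\psi=\varphi g-g'\varphi$ for some $g\in\End(A)$ and $g'\in\End(B)$. Thus $\Ext^1(K,K)\cong\Ext^1(\varphi,\varphi)$. Since $\End(\varphi)=\End(K)=\kk$, its dimension is $1-q(a,b)$ by \eqref{euler}.
\end{proof}

\end{document}
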